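\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\join}{Join}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title{A short proof of the join formula for cohomological supports}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a local complete intersection, and let $M$ and $N$ be nonzero finitely generated $R$-modules whose higher Tor modules vanish. A theorem of Dao and Sanders identifies the cohomological support of $M\otimes_R N$ with the join of the supports of the two factors. We prove this directly from the definition, by squaring a lifted differential and then taking a common eigenvector. The same computation gives the equality at the level of schemes.
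\end{abstract}

\maketitle

\section{Introduction}

Let $(R,\mm,k)$ be a local complete intersection of codimension $c$, and let $K$ be an algebraic closure of $k$. For each finitely generated $R$-module $M$, a polynomial ring $S=k[\chi_1,\dots,\chi_c]$ acts on $\Ext^*_R(M,k)$. The annihilator of this module cuts out a closed set $V^*(M)\subseteq\PP^{c-1}_K$, the cohomological support of Avramov and Buchweitz \cite{Av89,AB}. Dao and Sanders \cite[Theorem 3.1]{DS} discovered how it behaves under tensor products.

\begin{theorem}[Theorem \ref{main}]
Suppose that $M$ and $N$ are nonzero finitely generated $R$-modules with $\Tor^R_{>0}(M,N)=0$. Then
\[V^*(M\otimes_R N)=\join(V^*(M),V^*(N)).\]
\end{theorem}

We know of two earlier proofs. The original one treats codimension two first, and continues with inductions on codimension and on depth. It relies on the description of supports by intermediate hypersurfaces, on the criterion of \cite{AB} for the vanishing of Tor, and on the existence of modules with prescribed support. Iyengar, Pollitz and Sanders \cite{IPS} gave a simpler proof. They replace $R$ by a Koszul complex, pass to differential graded modules over an exterior algebra, and compare universal resolutions to see what the Bernstein--Gelfand--Gelfand functor does to a derived tensor product. They then compute the resulting support by means of Foxby's small supports. Their theorem holds over arbitrary Koszul complexes, a generality that we do not address.

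The proof given here has two steps. First, a two-line computation with minimal free resolutions shows that
\[\Ext^*_R(M\otimes_R N,k)\cong\Ext^*_R(M,k)\otimes_k\Ext^*_R(N,k),\]
where $\chi_i$ acts on the right as $\chi_i\otimes1+1\otimes\chi_i$. Second, the points of the cone over a support are joint eigenvalues of the $\chi_i$, and for operators of this form eigenvalues add. The sum of two cones is the cone over the join, so the theorem follows. The only facts about complete intersections that we quote are the existence of the action of $S$ and the finite generation of Ext over $S$. We need no induction, no enlargement of the residue field of $R$, and no differential graded algebra. Even the disjointness of $V^*(M)$ and $V^*(N)$, known from \cite{AB}, comes out of the argument.

The division into these two steps is due to \cite{IPS}, which is the closest earlier work. The displayed isomorphism follows from Proposition 4.4 and Lemma 5.3 of that paper, where the version for exterior algebras is described as folklore, and Lemma 1.4 there corresponds to our second step. Our contribution is an elementary proof of each step, and its ingredients are familiar. Tensoring minimal resolutions is the idea behind Miller's formula for the complexity of a tensor product \cite{Mi}. The cancellation in the first step is the one used to tensor matrix factorizations; see \cite{Yo}. The second step adapts the classical computation of the eigenvalues of a Kronecker sum.

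Section 2 recalls the definitions, and Section 3 contains the proof. Section 4, which the proof does not use, draws two more consequences from the first step.

\section{Background}

Throughout, $R$-modules are finitely generated. We fix a presentation $\hat R=Q/(f_1,\dots,f_c)$, where $Q$ is a regular local ring and $f_1,\dots,f_c$ is a regular sequence in the square of its maximal ideal. All supports are computed from this presentation. The residue field $k$ is arbitrary.

\subsection{Cohomological operators}\label{operators}

Let $M$ be an $R$-module and set
\[E(M)=\bigoplus_{n\ge0}\Ext^n_{\hat R}(\hat M,k).\]
Choose a resolution $F$ of $\hat M$ by free $\hat R$-modules of finite rank. Lifting its matrices to $Q$ gives a graded free $Q$-module $\tilde F$ with an endomorphism $d$ of degree $-1$. The entries of $d^2$ lie in $(f_1,\dots,f_c)$, so
\[d^2=\sum_{i=1}^c f_i\Phi_i\]
for some endomorphisms $\Phi_i$ of $\tilde F$ of degree $-2$. For $\alpha$ in $\Hom_{\hat R}(F_n,k)=\Hom_Q(\tilde F_n,k)$, put $\chi_i\alpha=\alpha\circ\Phi_i$.

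\begin{theorem}[Eisenbud, Gulliksen]\label{EG}
This rule makes $E(M)$ a graded module over $S=k[\chi_1,\dots,\chi_c]$, with each $\chi_i$ of degree $2$. The action does not depend on the choice of $F$, $d$ or the $\Phi_i$. Moreover, $E(M)$ is finitely generated over $S$.
\end{theorem}

The first two assertions are in \cite[Section 1]{Ei}. The last is due to Gulliksen \cite{Gu}; for the operators as defined here, see \cite[Theorem 9.1.4 and Construction 9.1.5]{Av10}.

\subsection{Cohomological supports}

For an $S$-module $E$, write
\[Z(E)=\{a\in K^c\mid g(a)=0\text{ for all }g\in\ann_S E\}.\]
If $M\ne0$, then $\Hom_{\hat R}(\hat M,k)\neq0$, so $\ann_S E(M)$ is a proper homogeneous ideal. Thus $Z(E(M))$ contains $0$ and is closed under scalar multiplication.

\begin{definition}
The \emph{cohomological support} $V^*(M)$ is the image of $Z(E(M))\setminus\{0\}$ in $\PP^{c-1}_K$. It is a Zariski closed set.
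\end{definition}

We will regard the points of $Z(E)$ as eigenvalues. For $a\in K^c$, consider the $K$-vector space
\[W_a(E)=\{\lambda\in\Hom_k(E,K)\mid \lambda\circ\chi_i=a_i\lambda\text{ for all }i\}.\]
Here $\Hom_k(E,K)$ consists of all $k$-linear maps, with no regard to grading.

\begin{lemma}\label{eigen}
Let $E$ be a finitely generated $S$-module. Then $W_a(E)$ is finite dimensional over $K$, and it is nonzero if and only if $a\in Z(E)$.
\end{lemma}

\begin{proof}
Any $\lambda\in W_a(E)$ satisfies $\lambda(ge)=g(a)\lambda(e)$ for $g\in S$ and $e\in E$. So $\lambda$ is determined by its values on a finite set of generators, and if $\lambda\ne0$, then every $g\in\ann_S E$ vanishes at $a$.

Conversely, let $a\in Z(E)$ and $\pp=\{g\in S\mid g(a)=0\}$. Evaluation at $a$ identifies $S/\pp$ with a subfield of $K$. Since $\pp\supseteq\ann_S E$, Nakayama's lemma gives $E/\pp E\ne0$. Any nonzero $S/\pp$-linear map $E/\pp E\to S/\pp\subseteq K$ yields a nonzero element of $W_a(E)$.
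\end{proof}

\subsection{The geometric join}

We use the conventions of \cite{DS}.

\begin{definition}
For nonempty closed sets $U,V\subseteq\PP^{c-1}_K$, the \emph{join} $\join(U,V)$ is the smallest closed set containing every line through two distinct points $u\in U$ and $v\in V$. If one of the two sets is empty, their join is the other set.
\end{definition}

\section{The join formula}

This section is devoted to the following theorem of Dao and Sanders.

\begin{theorem}\label{main}
Suppose that $M$ and $N$ are nonzero finitely generated modules over a local complete intersection $R$, with $\Tor^R_{>0}(M,N)=0$. Then
\[V^*(M\otimes_R N)=\join(V^*(M),V^*(N)).\]
\end{theorem}

Two lemmas precede the proof. Given $S$-modules $A$ and $B$, we always make $A\otimes_k B$ an $S$-module by the rule
\[\chi_i(\alpha\otimes\beta)=\chi_i\alpha\otimes\beta+\alpha\otimes\chi_i\beta.\]

\begin{lemma}\label{tensor}
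If $\Tor^R_{>0}(M,N)=0$, then $E(M\otimes_R N)\cong E(M)\otimes_k E(N)$ as $S$-modules.
\end{lemma}

\begin{proof}
Completion commutes with tensor products and Tor, so we may assume $R=\hat R$. Let $F$ and $G$ be minimal free resolutions of $M$ and $N$. By hypothesis, $F\otimes_R G$ is a free resolution of $M\otimes_R N$, and its differential also has entries in $\mm$. Hence $\Hom_R(-,k)$ kills the differentials of all three resolutions, and
\begin{gather*}
E(M)=\Hom_R(F,k),\qquad E(N)=\Hom_R(G,k),\\
E(M\otimes_R N)=\Hom_R(F\otimes_R G,k),
\end{gather*}
with Hom taken degree by degree. The map
\[\theta\colon E(M)\otimes_k E(N)\to E(M\otimes_R N),\qquad
\theta(\alpha\otimes\beta)(x\otimes y)=\alpha(x)\beta(y),\]
is bijective, as one sees by taking dual bases in each degree.

To compute the operators, choose lifts $(\tilde F,d)$ and $(\tilde G,d')$ as in Section \ref{operators}, with $d^2=\sum f_i\Phi_i$ and $(d')^2=\sum f_i\Psi_i$. The differential of $F\otimes_R G$ lifts to the endomorphism
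\[D(x\otimes y)=dx\otimes y+(-1)^{|x|}x\otimes d'y\]
of $\tilde F\otimes_Q\tilde G$, where $|x|$ is the degree of $x$. In its square the mixed terms cancel:
\begin{align*}
D^2(x\otimes y)
&=d^2x\otimes y+\bigl((-1)^{|x|-1}+(-1)^{|x|}\bigr)dx\otimes d'y+x\otimes(d')^2y\\
&=\sum_{i=1}^c f_i\,(\Phi_ix\otimes y+x\otimes\Psi_iy).
\end{align*}
By Theorem \ref{EG}, we may therefore compute the action of $\chi_i$ on $E(M\otimes_R N)$ by composing with $\Phi_i\otimes1+1\otimes\Psi_i$. This gives
\[\chi_i\,\theta(\alpha\otimes\beta)=\theta(\chi_i\alpha\otimes\beta+\alpha\otimes\chi_i\beta).\qedhere\]
\end{proof}

The second lemma is linear algebra. A \emph{joint eigenvalue} of a list of operators is the list of their eigenvalues on a nonzero common eigenvector. Since $K$ is algebraically closed, commuting operators on a finite dimensional $K$-vector space $W$ have a joint eigenvalue if and only if $W\neq0$. They have only finitely many, because each operator has finitely many eigenvalues.

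\begin{lemma}\label{sum}
Suppose that the $S$-modules $A$, $B$ and $A\otimes_k B$ are finitely generated. Then
\[Z(A\otimes_k B)=Z(A)+Z(B).\]
Moreover, each $a\in K^c$ has only finitely many expressions $a=u+v$ with $u\in Z(A)$ and $v\in Z(B)$.
\end{lemma}

\begin{proof}
Fix $a\in K^c$ and set $W=W_a(A\otimes_k B)$. The $2c$ operators $s_i=\chi_i\otimes1$ and $t_i=1\otimes\chi_i$ on $A\otimes_k B$ commute with one another, and hence with each $\chi_j=s_j+t_j$. So they act on $W$, by composition, as commuting $K$-linear operators. By Lemma \ref{eigen}, $W$ is finite dimensional, and it is nonzero exactly when $a\in Z(A\otimes_k B)$. Both assertions thus follow from the claim that \emph{the joint eigenvalues of $(s,t)$ on $W$ are exactly the pairs $(u,v)\in Z(A)\times Z(B)$ with $u+v=a$.}

Given such a pair, Lemma \ref{eigen} provides nonzero $\lambda\in W_u(A)$ and $\mu\in W_v(B)$. Define $\nu(\alpha\otimes\beta)=\lambda(\alpha)\mu(\beta)$. Then $\nu\ne0$ and
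\begin{equation}\label{joint}
\nu\circ s_i=u_i\nu,\qquad \nu\circ t_i=v_i\nu\qquad\text{for all }i.
\end{equation}
Adding these equations shows that $\nu\in W$.

Conversely, suppose that a nonzero $\nu\in W$ satisfies \eqref{joint} for some $u,v\in K^c$. Adding the equations gives $u+v=a$. Choose $\alpha\in A$ and $\beta\in B$ with $\nu(\alpha\otimes\beta)\ne0$. Then $\nu(-\otimes\beta)$ is a nonzero element of $W_u(A)$, and $\nu(\alpha\otimes-)$ is a nonzero element of $W_v(B)$. By Lemma \ref{eigen}, $u\in Z(A)$ and $v\in Z(B)$.
\end{proof}

It remains to pass to projective space.

\begin{proof}[Proof of Theorem \ref{main}]
Set $X=Z(E(M))$ and $Y=Z(E(N))$. Both are cones containing $0$, since $M$ and $N$ are nonzero. By Theorem \ref{EG} and Lemma \ref{tensor}, the $S$-modules $E(M)$, $E(N)$ and $E(M)\otimes_k E(N)\cong E(M\otimes_R N)$ are finitely generated. Lemma \ref{sum} now gives
\[Z(E(M\otimes_R N))=X+Y.\]
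It also gives $X\cap Y=\{0\}$, for a nonzero $u\in X\cap Y$ would produce infinitely many expressions $0=ru+(-ru)$ with $r\in K$.

If $X$ or $Y$ is $\{0\}$, then the corresponding support is empty and $X+Y$ is the other cone, as required. Otherwise, $X+Y$ is the union of the planes $Ku+Kv$, taken over all nonzero $u\in X$ and $v\in Y$. Hence $V^*(M\otimes_R N)$ is the union of the lines through a point of $V^*(M)$ and a point of $V^*(N)$. Being a cohomological support, this union is closed, so it is the join.
\end{proof}

\section{Corollaries of Lemma \ref{tensor}}

The ideal $\ann_S E(M)$ gives the support of $M$ a scheme structure, and the join formula respects this structure. For homogeneous ideals $I,J\subseteq S$, let $I*J$ be the kernel of the $k$-algebra map
\[S\to S/I\otimes_k S/J,\qquad \chi_i\mapsto\chi_i\otimes1+1\otimes\chi_i.\]
This is the ideal of the scheme-theoretic join; see \cite{SU}.

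\begin{corollary}\label{scheme}
If $\Tor^R_{>0}(M,N)=0$, then
\[\ann_S E(M\otimes_R N)=(\ann_S E(M))*(\ann_S E(N)).\]
\end{corollary}

\begin{proof}
Let $A=E(M)$ and $B=E(N)$, with annihilators $I$ and $J$. By Lemma \ref{tensor}, the left side is the kernel of the composite
\[S\to S/I\otimes_k S/J\to\End_k(A)\otimes_k\End_k(B)\to\End_k(A\otimes_k B).\]
It suffices to see that the last two maps are injective. The middle map is a tensor product of injections over a field. For the last map, suppose that $\sum\varphi_j\otimes\psi_j$ acts as zero, with the $\psi_j$ linearly independent. Then $\sum\ell(\varphi_j\alpha)\psi_j=0$ for every $\alpha\in A$ and every linear map $\ell\colon A\to k$, so each $\varphi_j$ is zero.
\end{proof}

The same argument works without any hypothesis on Tor. Let $F$ and $G$ be minimal free resolutions of $\hat M$ and $\hat N$. Eisenbud's construction applies to any complex of free $\hat R$-modules, and the resulting action on cohomology is again independent of the lifts \cite[Section 1]{Ei}. So we have an $S$-module
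\[E(M\otimes^{\mathbf L}_R N)=\Hom_{\hat R}(F\otimes_{\hat R}G,k),\]
which need not be finitely generated. The next result is \cite[Theorem 6.1]{IPS} for modules over a complete intersection, stated in terms of cones.

\begin{corollary}
For all $R$-modules $M$ and $N$, the set $Z(E(M\otimes^{\mathbf L}_R N))$ is the Zariski closure of $Z(E(M))+Z(E(N))$.
\end{corollary}

\begin{proof}
In Lemma \ref{tensor}, the vanishing of Tor served only to make $F\otimes G$ a resolution. Hence $E(M\otimes^{\mathbf L}_R N)\cong E(M)\otimes_k E(N)$ in general. As in Corollary \ref{scheme}, the annihilator of this module is $I*J$. Tensoring with $K$ shows that $(I*J)\otimes_k K$ is the kernel of the map
\[S\otimes_k K\to(S/I\otimes_k S/J)\otimes_k K.\]
The kernel of a map of finitely generated $K$-algebras cuts out the closure of the image of the induced map on $K$-points. Here that map is addition, $Z(E(M))\times Z(E(N))\to K^c$.
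\end{proof}

\end{document}
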